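\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{2.0cm}
\begin{center}
{\bf PHOTONS IN A GRAVITATIONAL SHOCK WAVE\\ TO ALL ORDERS IN CURVATURE}
\end{center}
\vspace{3.0cm}

\begin{abstract}
The one-loop QED amplitude for a photon crossing the gravitational
shock wave of a point particle is found to all orders in curvature,
with no restriction on the frequency, the impact parameter or the
electron mass. For all values of these parameters the radiative phase
is proved to differ from an elementary function by less than
$3\alpha$. The helicity-flip amplitude at small distances and the
cross-section of pair production are expressed through gamma
functions. A discontinuity of the signal arrives exactly with the
classical ray; the superluminal shift known at low frequencies is the
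first moment of a continuous spread around it.
\end{abstract}

\end{titlepage}

{\bf 1.} Drummond and Hathrell \cite{dh} found that vacuum
polarization couples a photon to the curvature, and that the resulting
phase velocity can be larger than unity. Their calculation is an
expansion in $1/m^2$, where $m$ is the electron mass. Khriplovich
\cite{kh} set out to remove its restriction to low frequencies. He
observed that the form-factors of the photon-graviton vertex
\cite{bg} are functions of the momentum transfer alone, so that the
time shift linear in the curvature $R$ is the same at all frequencies
$\omega$. He then argued on dimensional grounds that the nonlinear
terms are suppressed by powers of $R/\omega^2$, and inferred that the
wave front itself is superluminal.

Later work has not confirmed the second step. Hollowood, Shore and
Stanley \cite{hs,hss} summed all powers of the curvature, after
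replacing the metric near the ray by its Penrose plane-wave limit.
They found that the nonlinear terms become important at large $\omega$
and bring the refraction index back to unity. The shock wave of a fast
particle was treated in this way, with scalar electrons, in
Ref.~\cite{hs2}. The replacement requires the virtual pair to be small
on the scale over which the curvature varies. For the shock this means
$mb\gg1$, where $b$ is the impact parameter. Bellazzini, Isabella,
Lewandowski and Sgarlata \cite{bi} allowed arbitrary $mb$, but kept
only the first order in the Newton constant $G$. Their phase is
therefore linear in $\omega$, and at $mb\ll1$ it is enhanced by
$\ln^2mb$. It is also known that the time advance is too small to be
resolved within the domain of the $1/m^2$ expansion \cite{dh,gh}.

Here we solve the one-loop problem in the shock wave without any of
these approximations. Let $s$ be the squared c.m.\ energy of the photon
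and the source, and put
$$\nu=Gs,\qquad L=\ln_+\frac{1}{mb},\qquad \ln_+t\equiv\max(0,\ln t).$$
Our main result concerns the radiative phases $\delta_\parallel$ and
$\delta_\perp$ of the two linear polarizations, a negative phase
corresponding to an advance. {\it For all positive $\nu$, $b$ and $m$,}
\begin{equation}\label{main}
\left|\,\delta_{\parallel,\perp}
+\frac{2\alpha}{3\pi}\,\frac{\sin^2\nu L}{\nu}\,\right|<3\alpha .
\end{equation}
We also find the limit $\omega\to\infty$ at arbitrary $mb$, the
helicity-flip amplitude at $mb\to0$ for arbitrary $\nu$, and the
cross-section of pair production for arbitrary $\nu$.

The method is the light-front treatment of fast particles in an
external field, due to Bjorken, Kogut and Soper \cite{bks}, in the form
now known as the dipole picture \cite{nz}. It was adapted to
gravitational shocks by Lodone and Rychkov \cite{lr}, who studied gluon
emission, starting from the one-particle solution of 't~Hooft
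\cite{th}. As far as we know, it has not been applied to the present
problem.

\bigskip
{\bf 2.} Consider first the general structure of the amplitude. The
metric is
\begin{equation}\label{metric}
ds^2=-2\,du\,dv+d{\bf b}^2+2H(u,{\bf b})\,du^2,\qquad
u=\tfrac12(t+z),\quad v=t-z,
\end{equation}
where ${\bf b}$ is the transverse coordinate. For a shock
$H=f({\bf b})\delta(u)$. A classical ray crossing it is delayed by
$f({\bf b})$, and a classical wave $e^{-i\omega v}$ acquires the phase
$\chi=\omega f({\bf b})$. The curvature is
$R_{uiuj}=-\delta(u)\,\partial_i\partial_jf$.

The metric has determinant $-1$, and the vectors
$\partial_u+H\partial_v$, $\partial_v$, $\partial_i$ form a null frame.
The spin connection enters the hermitian Dirac Lagrangian only through
$e_a\wedge de^a$, where $e^a$ is the dual coframe, and this form
vanishes. Hence in the gauge $A_v=0$ the QED Lagrangian follows from
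the flat one by the substitution
$\partial_u\to\partial_u+H\partial_v$.

We quantize on the surfaces $u={\rm const}$. The derivative
$\partial_u$ occurs only in the kinetic terms of the independent
fields, so the constraints and the vertices are those of flat space.
The Hamiltonian acquires the single term $-\sum_nk_nH(u,{\bf b}_n)$,
where $k_n>0$ is the momentum of the $n$-th particle conjugate to $v$.
Crossing the shock therefore multiplies each Fock component by
\begin{equation}\label{cross}
\exp\Big(i\sum_nk_nf({\bf b}_n)\Big).
\end{equation}
This is the quantum form of the junction condition $v\to v+f$ which
defines the shock \cite{th,lr}. It means that the thickness of the wave
is sent to zero before the ultraviolet regulator is removed.

Before and after the shock the photon is an eigenstate of the flat
Hamiltonian. To order $\alpha=e^2/4\pi$ it consists of a bare photon,
with weight $Z$, and of a pair. Let the electron and the positron carry
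the fractions $x$ and $y=1-x$ of $\omega$, and let ${\bf p}$ be their
relative transverse momentum. We write throughout
$$\kappa=xy,\qquad \Delta=y-x .$$
For the linear polarization $i=1,2$ the standard rules \cite{bks,lb}
give, up to phases of the spin states,
\begin{equation}\label{psi}
\psi_i=e\,\frac{\Delta\,p_i+i\sigma_3\epsilon_{ik}p_k+m\sigma_i}
{{\bf p}^2+m^2}.
\end{equation}
The Pauli matrices act between the spin indices of the pair, and the
measure in the norm is $dx\,d^2p/16\pi^3$. In terms of the transverse
separation ${\bf r}=r{\bf n}$, the denominator turns into
$K_0(mr)/2\pi$. The density of pairs in $x$ and ${\bf r}$ is then
\begin{equation}\label{W}
W_{ij}=\frac{{\rm tr}\,\psi_i^\dagger\psi_j}{4\pi}
=\frac{\alpha m^2}{2\pi^2}
\left[(\delta_{ij}-4\kappa\,n_in_j)K_1^2(mr)
+\delta_{ij}K_0^2(mr)\right].
\end{equation}
This matrix is positive, since $\kappa\le1/4$.

By the transverse Galilean invariance of the light-front Hamiltonian,
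a photon located at ${\bf b}$ has its electron at ${\bf b}+y{\bf r}$
and its positron at ${\bf b}-x{\bf r}$. We apply (\ref{cross}), project
on the outgoing photon, and eliminate $Z$ by the normalization
condition $Z\delta_{ij}+\int dx\,d^2r\,W_{ij}=\delta_{ij}$. With the
free propagation before and after the shock factored out, the wave
function of the photon is multiplied by
\begin{equation}\label{S}
S_{ij}({\bf b})=e^{i\chi}\left[\delta_{ij}
+\int_0^1dx\int d^2r\;W_{ij}\,\big(e^{i\omega\tau}-1\big)\right],
\end{equation}
\begin{equation}\label{tau}
\tau=xf({\bf b}+y{\bf r})+yf({\bf b}-x{\bf r})-f({\bf b}).
\end{equation}
The terms of $\tau$ linear in ${\bf r}$ cancel, so that
$\tau\simeq\frac12\kappa\,r_ir_j\partial_i\partial_jf$ at small $r$.
The integral converges, and the contribution of a Pauli--Villars
regulator vanishes as its mass goes to infinity.\footnote{Chains of
electron loops do not change (\ref{S}). They describe repeated
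transitions between the bare photon and one pair; the instantaneous
annihilation vertex carries no angular momentum about the $z$ axis and
does not couple to (\ref{psi}). In the space of these two components
the eigenvalue equation is solved exactly by (\ref{psi}), with $e$
equal to the renormalized charge $\sqrt Z\,e_0$.}

Let us compare (\ref{S}) with the known limits. We need the integrals
\begin{equation}\label{mom}
\int_0^\infty\eta K_0^2\,d\eta=\frac12,\qquad
\int_0^\infty\eta^3K_0^2\,d\eta=\frac13,\qquad
\int_0^\infty\eta^3K_1^2\,d\eta=\frac23 .
\end{equation}
The Penrose approximation consists in replacing $f$ by its Taylor
polynomial of second degree. If, in addition, the exponential is
expanded to first order, we obtain the phase matrix
\begin{equation}\label{DH}
-\frac{\alpha\,\omega}{360\pi m^2}\int du\,
\big(13R_{uu}\delta_{ij}-4R_{uiuj}\big).
\end{equation}
This is the result of Ref.~\cite{dh}. At $R_{uu}=0$ it corresponds to
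the coefficient $\xi=\alpha/90\pi m^2$ used in Ref.~\cite{kh}.

If instead we keep the first order in $f$ at an arbitrary momentum
transfer $q$, we obtain the helicity-conserving form-factor
$$F_1=1+\int dx\,d^2r\;\tfrac12W_{ii}\,
\big[xJ_0(yqr)+yJ_0(xqr)-1\big].$$
Its limits at small and large $q$ are
$$1-\frac{11\alpha q^2}{360\pi m^2},\qquad
1+\frac{\alpha}{\pi}\left(\frac{35}{36}-\frac13\ln\frac{q^2}{m^2}\right),$$
in agreement with Table 3 of Ref.~\cite{bi}.

One conclusion holds for any profile that is twice continuously
differentiable near ${\bf b}$. At small $r$ we have $W\propto1/r^2$
and $|e^{i\omega\tau}-1|\le\min(2,\,{\rm const}\cdot\omega r^2)$, while
at large $r$ the density falls exponentially. The integral in
(\ref{S}) is therefore $O(\alpha\ln\omega)$ at $\omega\to\infty$, and
the linear growth of (\ref{DH}) cannot persist. For a point source much
more can be said.

\bigskip
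{\bf 3.} A massless particle of energy $\varepsilon$ generates the
profile \cite{as}
$$f=-2r_g\ln b+{\rm const},\qquad r_g=4G\varepsilon ,$$
so that $\nu=Gs=\omega r_g$. We represent ${\bf r}$ by the complex
number $bw$, with the real axis along ${\bf b}$, and put $\mu=mb$. Then
\begin{equation}\label{Phi}
\Phi\equiv\omega\tau=-2\nu\big(x\ln|1+yw|+y\ln|1-xw|\big),
\qquad E\equiv e^{i\Phi}.
\end{equation}
The symmetry $w\to\bar w$ makes $S$ diagonal for the polarizations
parallel and perpendicular to ${\bf b}$:
\begin{equation}\label{diag}
S_{\parallel,\perp}=e^{i\chi}(1+M_0\pm M_2),\qquad
\delta_{\parallel,\perp}={\rm Im}\,(M_0\pm M_2).
\end{equation}
Here $M_2$ is the helicity-flip amplitude, and the second formula
defines the phases to order $\alpha$.

The function $g(\eta)=\eta^2K_1^2(\eta)$ decreases from 1 to 0, because
$(\eta K_1)'=-\eta K_0$. Thus $g(\mu|w|)$ is the probability that
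$|w|<\rho$, if the radius $\rho$ is random and $\eta=\mu\rho$ has the
density $-g'(\eta)$. Denoting this average by angular brackets, we get
from (\ref{W}) and (\ref{S})
\begin{equation}\label{M}
M_0=\frac{\alpha}{2\pi^2}\int_0^1dx\,
\big[(1-2\kappa)\langle U(\rho)\rangle+V\big],\qquad
M_2=-\frac{\alpha}{\pi^2}\int_0^1dx\,\kappa\,\langle T(\rho)\rangle ,
\end{equation}
where
$$U(\rho)=\int\limits_{|w|<\rho}\!d^2w\,\frac{E-1}{|w|^2},\qquad
T(\rho)=\int\limits_{|w|<\rho}\!d^2w\,\frac{E-1}{w^2},$$
$$V=\mu^2\int d^2w\,K_0^2(\mu|w|)\,(E-1).$$
By (\ref{mom}), $|{\rm Im}\,V|\le\pi$. To prove (\ref{main}) we
estimate $U$ and $T$ separately in a small disc and in the surrounding
annulus, as is usual for oscillatory integrals.

For the disc, let $h(w)=\ln|1+w|-{\rm Re}\,w$, so that
$\Phi=-2\nu\,[xh(yw)+yh(-xw)]$. The inequality $\ln(1+t)\le t$ gives
$h\le|w|^2/2$. The mean of $h$ over a circle centred at the origin is
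$\ln_+|w|\ge0$. The mean of $|h|$ is therefore at most twice the mean
of the positive part of $h$, that is, at most $|w|^2$. Hence the mean
of $|\Phi|$ does not exceed $2\nu\kappa|w|^2$, and
\begin{equation}\label{disc}
|U(\rho)|\le2\pi\nu\kappa\rho^2,\qquad
|T(\rho)|\le2\pi\nu\kappa\rho^2 .
\end{equation}

For the annulus we use the first-order equation obeyed by $E$,
\begin{equation}\label{ode}
P\,\partial_wE=i\nu\kappa\,wE,\qquad
P=(1+yw)(1-xw)=1+\Delta w-\kappa w^2 .
\end{equation}
It implies
$$\partial_w\frac{PE}{w^3}
=\left[\frac{\kappa(1+i\nu)}{w^2}-\frac{3}{w^4}
-\frac{2\Delta}{w^3}\right]E,\qquad
\partial_w\frac{PE}{w^2\bar w}
=\left[\frac{i\nu\kappa}{|w|^2}-\frac{2}{w^3\bar w}
-\frac{\Delta}{w^2\bar w}\right]E .$$
We integrate these identities over $\rho_0<|w|<\rho$, using
$$\int d^2w\;\partial_wF
=\frac12\left[\int_0^{2\pi}\bar wF\,d\phi\right]_{|w|=\rho_0}^{|w|=\rho},
\qquad \phi=\arg w .$$
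This is legitimate since $PE$ is Lipschitz continuous at the zeros of
$P$.

In both identities each boundary circle contributes at most
$\pi(|w|^{-2}+|\Delta||w|^{-1}+\kappa)$ in modulus. The last two terms
in the brackets are bounded using $|E|=1$ and
$$\int\frac{d^2w}{|w|^4}=\pi\left(\frac1{\rho_0^2}-\frac1{\rho^2}\right),
\qquad
\int\frac{d^2w}{|w|^3}=2\pi\left(\frac1{\rho_0}-\frac1{\rho}\right).$$
The terms depending on $\rho$ add up to a negative number and can be
dropped. With $N=\sqrt{1+\nu^2}$ we obtain, for $\rho\ge\rho_0$,
\begin{equation}\label{annT}
|T(\rho)-T(\rho_0)|\le\frac{\pi}{N}
\left(\frac{4}{\kappa\rho_0^2}+\frac{5|\Delta|}{\kappa\rho_0}+2\right),
\end{equation}
\begin{equation}\label{annU}
\left|U(\rho)-U(\rho_0)+2\pi\ln\frac{\rho}{\rho_0}\right|\le
\frac{\pi}{\nu}
\left(\frac{3}{\kappa\rho_0^2}+\frac{3|\Delta|}{\kappa\rho_0}+2\right).
\end{equation}
The integrals over $0<x<1$ that will occur are
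$$\int\kappa\,dx=\frac16,\qquad
\int|\Delta|\sqrt\kappa\,dx=\frac16,\qquad
\int\frac{|\Delta|}{\sqrt\kappa}\,dx=2 .$$

Take $\rho_0^2=2/(\kappa N)$ in (\ref{disc}) and (\ref{annT}). For all
$\rho$ and $\nu$ this gives
\begin{equation}\label{Tb}
|T(\rho)|\le\pi\left(8+\frac{5|\Delta|}{\sqrt{2\kappa}}\right),
\qquad
|M_2|\le\frac{\alpha}{\pi}\left(\frac43+\frac{5}{6\sqrt2}\right)
<\frac{2\alpha}{\pi}.
\end{equation}

It remains to estimate ${\rm Im}\,M_0$. Suppose first that $\nu\ge1$.
Taking $\rho_0^2=1/(\nu\kappa)$ in (\ref{disc}) and (\ref{annU}), we
find for all $\rho$
$$|{\rm Im}\,U(\rho)|\le\pi\left(7+\frac{3|\Delta|}{\sqrt\kappa}\right),
\qquad
|{\rm Im}\,M_0|\le\frac{\alpha}{2\pi}\left(\frac{14}{3}+5+1\right)
=\frac{16\alpha}{3\pi}.$$
The term with $\sin^2\nu L$ in (\ref{main}) is at most $2\alpha/3\pi$.
Together with (\ref{Tb}), the left-hand side of (\ref{main}) is less
than $8\alpha/\pi<3\alpha$.

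Now let $\nu\le1$. We compare $\Phi$ with its circular mean $\Phi_0$,
and then with a function $\Phi_1$ having the same behaviour at
infinity:
$$\Phi_0=-2\nu\big(x\ln_+y|w|+y\ln_+x|w|\big),\qquad
\Phi_1=-2\nu\ln_+\frac{|w|}{w_0},$$
where $\ln w_0=-x\ln y-y\ln x\ge0$. Put $t=\min(|w|,1/|w|)$. By its
Fourier series, the function $\ln|1+w|-\ln_+|w|$ has the mean square
$\frac12\sum_{n\ge1}t^{2n}/n^2\le t^2$ on a circle. Since
$\int t\,d^2w/|w|^2=4\pi$, it follows that
$$\int\frac{d^2w}{|w|^2}\,|\Phi-\Phi_0|\le8\pi\nu .$$

As a function of $\ln|w|$, the quantity $|\Phi_0-\Phi_1|$ is a triangle
with base $|\ln(x/y)|$ and height $2\nu\kappa|\ln(x/y)|$. The
logarithmic mean of $x$ and $y$ is not less than the geometric one, so
$\kappa\ln^2(x/y)\le\Delta^2\le1$. Thus
$$\int\frac{d^2w}{|w|^2}\,|\Phi_0-\Phi_1|\le2\pi\nu .$$
Replacing $\sin\Phi$ by $\sin\Phi_1$ in ${\rm Im}\,U$ and integrating,
we obtain
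\begin{equation}\label{Us}
\left|\,{\rm Im}\,U(\rho)+2\pi\,\frac{\sin^2\nu\ell}{\nu}\right|
\le10\pi,\qquad \ell=\ln_+\frac{\rho}{w_0}.
\end{equation}

The derivative of $\sin^2(\nu\ell)/\nu$ with respect to $\ell$ is at
most 1 in modulus, and
$$|\ell-L|\le\ln w_0+|\ln\mu\rho| .$$
Here $\int_0^1\ln w_0\,dx=3/2$. To bound the second term, note that
$e^\eta\eta K_1$ increases from the value 1, because $K_1>K_0$. Hence
$1-g\le2\eta$, and with (\ref{mom})
$$\langle|\ln\mu\rho|\rangle=\int_0^1(1-g)\frac{d\eta}{\eta}
+\int_1^\infty g\,\frac{d\eta}{\eta}\le2+\frac23 .$$
Inserting these estimates in (\ref{M}), with
$\int(1-2\kappa)dx=2/3$, we find
$$\left|\,{\rm Im}\,M_0+\frac{2\alpha}{3\pi}\frac{\sin^2\nu L}{\nu}\right|
\le\frac{\alpha}{2\pi}\left(1+\frac{20}{3}+3+\frac{32}{9}\right)
=\frac{64\alpha}{9\pi}.$$
Adding (\ref{Tb}) gives less than $82\alpha/9\pi<3\alpha$. This
completes the proof of (\ref{main}).

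\bigskip
{\bf 4.} Several quantities can be calculated explicitly. We begin with
the limit $\nu\to\infty$ at an arbitrary fixed $\mu$.

Fix $x$ and $\rho$, and take $\rho_0^2=Q/(\nu\kappa)$ with a constant
$Q$. In the disc $|w|<\rho_0$ the difference
$\Phi-\nu\kappa\,{\rm Re}\,w^2$ tends to zero uniformly. Therefore
$$T(\rho_0)\to i\pi\int_0^QJ_1(t)\frac{dt}{t},\qquad
U(\rho_0)\to\pi\int_0^Q\big(J_0(t)-1\big)\frac{dt}{t}.$$
The right-hand sides of (\ref{annT}) and (\ref{annU}) tend to $4\pi/Q$
and $3\pi/Q$. Letting now $Q\to\infty$, we obtain
$$T(\rho)\to i\pi,\qquad
U(\rho)+\pi\ln(\nu\kappa\rho^2)\to\pi(\ln2-\gamma),$$
where $\gamma$ is the Euler constant.

These limits can be taken under the integrals in (\ref{M}). An
integrable majorant is given by (\ref{Tb}) for the first expression.
For the second, (\ref{disc}) and (\ref{annU}) give at $\nu\ge1$ the
majorant $\pi(7+3|\Delta|/\sqrt\kappa+|\ln\kappa\rho^2|)$. Further,
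$V\to-\pi$ by the Riemann--Lebesgue lemma, since according to
(\ref{ode}) the phase has no critical points except $w=0$. The Mellin
transform of $K_1^2$ gives
$$\langle\eta^\lambda\rangle=
\frac{2^\lambda\,\Gamma(2+\lambda/2)\,\Gamma^3(1+\lambda/2)}
{\Gamma(2+\lambda)},\qquad
\langle\ln\eta\rangle=\ln2-\gamma-\frac12 ,$$
and $\int_0^1(1-2\kappa)\ln\kappa\,dx=-13/9$. The result is
\begin{equation}\label{high}
S_{\parallel,\perp}=e^{i\chi}\left[1
-\frac{\alpha}{3\pi}\left(\ln\frac{2\nu}{m^2b^2}-\gamma-\frac53\right)
\mp\frac{i\alpha}{6\pi}+o(1)\right].
\end{equation}
The limiting phases $\mp\alpha/6\pi$ depend neither on the distance to
the source, nor on its strength, nor on the electron mass.

Next we take $\mu\to0$ at an arbitrary fixed $\nu$. By (\ref{Tb}) and
dominated convergence, $M_2$ is then determined by $T(\infty)$. It is
convenient to continue $E$ to complex $\lambda=-i\nu$:
$$E=|1+yw|^{2x\lambda}\,|1-xw|^{2y\lambda}.$$
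If the angular integration is done first, $T(\infty)$ is analytic for
$|{\rm Re}\,\lambda|<1/2$. For $-1/2<{\rm Re}\,\lambda<0$ we can
integrate by parts with no boundary terms, and (\ref{ode}) gives
$$T(\infty)=\int\frac{d^2w}{w}\,\partial_wE
=-\lambda\kappa\int d^2w\,\frac{E}{P}.$$
The pole at the origin has disappeared. With $\zeta=x(1+yw)$ we have
$1-\zeta=y(1-xw)$, and
$$T(\infty)=-\lambda\,x^{-2x\lambda}y^{-2y\lambda}
\int d^2\zeta\,
\frac{|\zeta|^{2x\lambda}\,|1-\zeta|^{2y\lambda}}{\zeta(1-\zeta)}.$$

This is a case of the complex beta integral \cite{klt},
\begin{equation}\label{beta}
\int d^2\zeta\;\zeta^{a-1}\bar\zeta^{a'-1}
(1-\zeta)^{c-1}(1-\bar\zeta)^{c'-1}
=\frac{\pi\,\Gamma(a)\Gamma(c)\Gamma(1-a'-c')}
{\Gamma(1-a')\Gamma(1-c')\Gamma(a+c)} .
\end{equation}
It holds if $a-a'$ and $c-c'$ are integers, ${\rm Re}\,(a+a')>0$,
${\rm Re}\,(c+c')>0$ and ${\rm Re}\,(a+a'+c+c')<2$. Taking
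$a=a'-1=x\lambda$ and $c=c'-1=y\lambda$, we get
$$T(\infty)=-\frac{\pi\lambda}{1+\lambda}\,\Theta,\qquad
\Theta=x^{-2x\lambda}y^{-2y\lambda}\,
\frac{\Gamma(1+x\lambda)\Gamma(1+y\lambda)\Gamma(1-\lambda)}
{\Gamma(1-x\lambda)\Gamma(1-y\lambda)\Gamma(1+\lambda)}.$$
At $\lambda=-i\nu$ the factor $\Theta=e^{i\theta}$ is a pure phase, with
\begin{equation}\label{theta}
\theta=2\nu(x\ln x+y\ln y)
+2\arg\frac{\Gamma(1+i\nu)}{\Gamma(1+i\nu x)\Gamma(1+i\nu y)} .
\end{equation}
It behaves as $2\nu(x\ln x+y\ln y)$ at small $\nu$, and tends to
$-\pi/2$ at large $\nu$ by the Stirling formula. Thus, to all orders in
$G$,
\begin{equation}\label{flip}
M_2\big|_{mb\to0}=-\frac{\alpha}{\pi}\,\frac{i\nu}{1-i\nu}
\int_0^1dx\;xy\,e^{i\theta}.
\end{equation}
The modulus of this expression is at most
$(\alpha/6\pi)\,\nu/\sqrt{1+\nu^2}$. The bound is approached at both
small and large $\nu$, and the latter limit reproduces the birefringent
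term in (\ref{high}).

The same phase governs the production of real pairs, now with the full
dependence on $m$. The part of the state behind the shock that is
orthogonal to the one-photon states is $e^{i\chi}(E-1)\psi$. For an
unpolarized photon therefore
$$\frac{d\sigma}{dx}=\int d^2r\,\tfrac12W_{ii}
\int d^2b\;2\,(1-{\rm Re}\,E).$$
At fixed ${\bf r}$ we change the variable from ${\bf b}$ to $w$, with
$d^2b=r^2d^2w/|w|^4$.

The integral $\int d^2w\,(E-1)/|w|^4$, with the angular integration
done first, is analytic for $|{\rm Re}\,\lambda|<1$. For
$0<{\rm Re}\,\lambda<1$ we write
$|w|^{-4}=\partial_w\partial_{\bar w}|w|^{-2}$ and integrate by parts
twice. No boundary terms arise: $E$ vanishes at the zeros of $P$, it
grows more slowly than $|w|^2$, and the circular mean of $E-1$ is
$O(|w|^4)$ at the origin. Using (\ref{ode}), its counterpart in
$\bar w$, and (\ref{beta}) with $a=a'=x\lambda$, $c=c'=y\lambda$, we
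find
$$\int d^2w\,\frac{E-1}{|w|^4}
=\lambda^2\kappa^2\int d^2w\,\frac{E}{|P|^2}=\pi\kappa\lambda\,\Theta .$$
The remaining integral over ${\bf r}$ is given by (\ref{mom}), and
\begin{equation}\label{sigma}
\frac{d\sigma}{dx}=-\frac{2\alpha\nu}{m^2}\;
xy\left(1-\frac43xy\right)\sin\theta .
\end{equation}
This is the gravitational counterpart of the Bethe--Maximon formula
\cite{bm}, with $Gs$ in place of $Z\alpha$. The total cross-section has
the limits
$$\sigma=\frac{377}{1350}\,\frac{\alpha\nu^2}{m^2}\quad(\nu\ll1),
\qquad
\sigma=\frac{11}{45}\,\frac{\alpha\nu}{m^2}\quad(\nu\gg1).$$

\bigskip
{\bf 5.} We return now to the propagation of a signal. Let the incoming
wave have the form $F(v)$ and one of the two polarizations
(\ref{diag}), and let $W>0$ be the corresponding diagonal element of
(\ref{W}). The Fourier transform of (\ref{S}) gives the outgoing wave:
\begin{equation}\label{signal}
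F_{\rm out}\big(v+f({\bf b})\big)
=F(v)+\int dx\,d^2r\;W\,\big[F(v-\tau)-F(v)\big].
\end{equation}
For a slowly varying signal the correction is a translation by the
first moment $\int dx\,d^2r\,W\tau$. At $mb\gg1$ this moment equals
\begin{equation}\label{shift}
\mp\frac{\alpha\,r_g}{45\pi m^2b^2}
\end{equation}
for the parallel and perpendicular polarizations, which is the
Drummond--Hathrell shift.

A front behaves differently. Let $F$ be the unit step at $v=0$. For
$v\ne0$ the bracket in (\ref{signal}) vanishes at sufficiently small
$r$, uniformly in $x$, and the integral converges. It is continuous in
$v$, because for each $x$ the level sets of $\tau$ have zero area. Thus
the outgoing signal is continuous at every instant except the classical
time of arrival. In particular, no front appears at the displaced time
(\ref{shift}).

There is a continuous precursor at $v<0$, since $\tau$ takes both
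signs. However, by (\ref{tau}) each pair contributes at a weighted mean
of the arrival times of the two classical rays passing through its
members. It is never ahead of the faster of these rays. The precursor
reflects the finite transverse size of the photon.

The argument of Ref.~\cite{kh} is correct for the term linear in the
curvature: in (\ref{S}) this term is exactly proportional to $\omega$.
The higher terms, however, contain higher powers of $\omega$. At
$mb\gg1$ the expansion parameter is $\omega r_g/m^2b^2$, as was found in
Ref.~\cite{hs2}, and it becomes large at high frequency however weak
the field is. At $L\gg1$, formula (\ref{main}) shows that the parameter
is $\nu L$. For $\nu L\ll1$ its main term is $-(2\alpha/3\pi)\nu L^2$,
the double logarithm which follows from the form-factor of
Ref.~\cite{bi}. This term does not exponentiate. The advance stops
growing at $\nu L\approx1.17$ and then oscillates with a decreasing
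amplitude.

This answers the question of observability for the present background.
Since $\max_{t>0}(\sin^2t)/t<0.73$, it follows from (\ref{main}) that at
all frequencies
\begin{equation}\label{obs}
|\delta_{\parallel,\perp}|<3\alpha+0.73\,\frac{2\alpha}{3\pi}\,L .
\end{equation}
The coefficient of $L$ cannot be improved, apart from the rounding. The
right-hand side is $0.022$ for $b\ge1/m$, and it remains below $0.09$
down to the Planck length. It reaches the order of unity only near the
Landau pole, where $2\alpha L/3\pi=1$.

Consider a packet occupying the band $\omega_1<\omega<\omega_2$. Its
radiative group delay, averaged over the band, is
$[\delta(\omega_2)-\delta(\omega_1)]/(\omega_2-\omega_1)$, while its
duration is at least of order $1/(\omega_2-\omega_1)$. By (\ref{obs}),
the delay or advance is a small fraction of the duration, wherever the
band is placed. Raising the frequency, as proposed in Ref.~\cite{kh},
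therefore does not make the shift resolvable.

All these results refer to order $\alpha$ in the fixed background
(\ref{metric}); the recoil of the source and graviton loops are not
included, and the constant 3 in (\ref{main}) is not optimal. For a mass
$M$ at rest one expects the same formulae, with $r_g=2GM$, when
$b\gg r_g$, $\omega b\gg1$ and $\omega\gg m^2b$, since the pair then
lives much longer than it takes to cross the field. We have not proved
this last statement.

Thus, in the shock wave of a point particle the one-loop photon front
travels with the classical ray at every impact parameter, and the
superluminal phase is bounded uniformly in the frequency.

\pagebreak

\end{document}
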